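\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A martingale proof of the Donsker--Varadhan asymptotics for stable like
random walks on $\mathbb{Z}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Saloff-Coste and Zheng on concave
functionals of the occupation times of a random walk attracted to an
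operator-stable law. The upper bound comes from a single martingale whose test
function is updated along the path. No large deviation principle, local limit
theorem or projection onto a torus is needed.
\end{abstract}

\section{Introduction}

This note is concerned with the decay of
\[
\E\Big(e^{-\sum_{x\in\Z^d}F(l(n,x))}\Big),\qquad
l(n,x)=\#\{0\le j\le n: X_j=x\},
\]
where $(X_j)$ is the random walk on $\Z^d$ driven by a symmetric probability
measure $\mu$ and started at $0$, and $F$ is concave and non-decreasing with
$F(0)=0$. When $F$ is a multiple of $\one_{(0,\infty)}$, this is the Laplace
transform of the number of visited sites, and its log-asymptotics were found by
Donsker and Varadhan \cite{DV79}. Biskup and K\"onig \cite{BK} treated more
general functions $F$ for simple random walk in continuous time. Saloff-Coste
and Zheng \cite{SZ} proved the result for all symmetric walks attracted to an
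operator-stable law, and used it to compute return probabilities on wreath
products. Here is a typical case of their theorem.

\begin{theo}\label{th-power}
Assume that $n^{-E}(\mu^{(n)})$ converges weakly to a law that is not carried by
a hyperplane, for some matrix $E$ of trace $\tau$. Let $\gamma\in[0,1)$ and
$\beta>0$, and agree that $0^\gamma=0$. Then there is $k\in(0,\infty)$ such that
\[
\log\E\Big(e^{-\beta\sum_x l(n,x)^\gamma}\Big)\sim
-k\,n^{\frac{\gamma+\tau(1-\gamma)}{1+\tau(1-\gamma)}}.
\]
\end{theo}

Our purpose is to give a simpler proof of the general statement,
\cite[Theorem 3.9]{SZ}, which is contained in Theorem \ref{th-main} below.

The difficulty lies in the upper bound. Following \cite{DV79}, the proof in
\cite{SZ} projects the walk onto a torus and establishes a large deviation
principle in the weak topology. It upgrades this principle to $L^1$ by means of
Griffin's local limit theorem \cite{Gr} and a super-exponential estimate. It
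then applies Varadhan's lemma and removes the torus, using the regular variation
of the normalizing sequences. We replace the probabilistic part of this scheme
by the inequality
\begin{equation}\label{eq-intro}
\E\exp\cD_m\Big(\sqrt{c+l(n-1,\cdot)}\Big)\le \exp\frac{n\rho_m}{2c},
\qquad m,c>0,
\end{equation}
whose proof takes half a page. Here $\cD_m$ is the Dirichlet form of the walk,
damped at high frequencies by a resolvent, and $\rho_m\to0$ as $m\to\infty$. For
suitable $m$ and $c$, the right-hand side is negligible while the damping is not
felt at the relevant scale. What is left is a deterministic estimate, which
follows from Plancherel's formula and a truncation.

Several earlier works are close to (\ref{eq-intro}). Brydges, van der Hofstad
and K\"onig \cite{BHK} bound the joint density of the occupation times of a
continuous time chain in terms of the Dirichlet form of $\sqrt l$. For simple
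random walk on $\Z^d$, Berestycki and Cerf \cite{BC} apply the martingale of
\cite{DV75} to each possible profile $l$, with a truncation of $\sqrt l$ as test
function. Summing over profiles, they bound the energy of $\sqrt l$ up to a
logarithm, and they reach the sharp constant by coarse graining, without a
torus. Both bounds lose at least a constant factor per visited site, which is of
the order of the main term when $F$ is bounded. Martingales built from the
square root of the \emph{current} occupation times occur as densities of the
vertex-reinforced jump process; see Sabot and Tarr\`es \cite{ST}. We borrow this
idea from that theory. The way we compare successive test functions is in the
spirit of the ``be the leader'' argument of online learning \cite{KV}. The step
that we have not found elsewhere is to pass the test function through a
resolvent, which makes the loss per site tend to $0$. The lower bound uses the
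classical linearization of $F$ by a potential, as in the dual variational
formula of \cite{BK}.

Section \ref{sec-os} collects the facts we need about Fourier transforms, and
Section \ref{sec-fun} states the theorem. The proof occupies Sections
\ref{sec-fixed} and \ref{sec-asy}. Elementary properties of the limiting constant
are checked in the Appendix.

\section{Operator-stable limits}\label{sec-os}

We write $\hat f(\xi)=\int e^{i\xi\cdot x}f(x)dx$, and similarly for measures
and for functions on $\Z^d$. The norm of $L^2(\R^d)$ is $\|\cdot\|$ and the inner
product of $\ell^2(\Z^d)$ is $\langle\cdot,\cdot\rangle$. A law on $\R^d$ is
\emph{full} if it is not carried by a hyperplane.

\begin{defin}[Convergence assumption]
The symmetric measure $\mu$ satisfies (C) if there are invertible real matrices
$B_j$ and a full law $\eta$ such that $B_j^{-1}(\mu^{(j)})\Longrightarrow\eta$.
\end{defin}

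We quote two classical facts (see also \cite{JM}). A full limit of this kind is
operator-stable, and in particular infinitely divisible \cite{Sh}. A full
operator-stable law has a density \cite{Hu}. By symmetry and the
Riemann--Lebesgue lemma, it follows that $\hat\eta=e^{-\Theta}$ with $\Theta$
continuous and
\begin{equation}\label{eq-Theta}
\Theta(0)=0,\qquad \Theta(\xi)>0\ \text{ for }\xi\neq0,\qquad
\lim_{|\xi|\to\infty}\Theta(\xi)=\infty .
\end{equation}
Let $\eta^h$ be the law with Fourier transform $e^{-h\Theta}$. The Dirichlet form
of $\eta$ is defined for real $z\in L^2(\R^d)$ by
\[
\cE(z)=\frac1{(2\pi)^d}\int\Theta|\hat z|^2d\xi
=\lim_{h\downarrow0}\frac1{2h}\iint\big(z(x+y)-z(x)\big)^2\eta^h(dy)\,dx .
\]
The second expression shows that $\cE((z-s)_+)\le\cE(z)$ for $s\ge0$.

Under (C), the support of $\mu$ generates a subgroup of finite index in $\Z^d$.
Otherwise each $B_j^{-1}(\mu^{(j)})$, and therefore $\eta$, would be carried by a
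hyperplane. Set
\[
\phi=1-\hat\mu,\qquad \Theta_j(\xi)=j\,\phi(B_j^{-\top}\xi),\qquad
\mathbb T=[-\pi,\pi]^d .
\]

\begin{lem}\label{lem-symbol}
Assume \emph{(C)} and that the support of $\mu$ generates $\Z^d$.
\begin{enumerate}
\item $\Theta_j\to\Theta$ uniformly on compact sets, and
$\Theta_j(\xi)\le C(1+|\xi|^2)$ for all $j,\xi$.
\item $B_j^{-1}\to0$.
\item For every $T>0$ there is $K$ such that, for all large $j$, we have
$j\phi(\theta)\ge T$ whenever $\theta\in\mathbb T$ and $|B_j^\top\theta|\ge K$.
\end{enumerate}
\end{lem}

\begin{proof}
1. On any ball centered at $0$, $\hat\mu(B_j^{-\top}\xi)^j\to e^{-\Theta(\xi)}$
uniformly. So for large $j$ the real function $\hat\mu(B_j^{-\top}\xi)$ does not
vanish there, and is positive. Taking logarithms gives the convergence. The bound
follows because $\Theta_j(p\xi)\le p^2\Theta_j(\xi)$ for integers $p$.

2. The hypothesis on the support means that $\phi>0$ on
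$\mathbb T\setminus\{0\}$. The image of the unit ball under $B_j^{-\top}$ is
connected, contains $0$, and $\phi\le 2C/j$ on it. Given
$\epsilon\in(0,\pi)$, it therefore misses the sphere of radius $\epsilon$ for
large $j$.

3. Let $\phi^*(\theta)=\max_{0\le s\le1}\phi(s\theta)$. We claim that
$\phi\ge\beta\phi^*$ on $\mathbb T$ for some $\beta>0$. By compactness, it is
enough to consider small $\theta\ne0$. Choose $0<r_1<r_2$ such that $\Theta<1/4$
on $\{|\xi|\le r_1\}$ and $\Theta>2$ on $\{|\xi|=r_2\}$. Put
$i=\lfloor1/\phi^*(\theta)\rfloor$, which tends to infinity as $\theta\to0$, and
$\xi=B_i^\top\theta$. The maximum of $\Theta_i$ on the segment $[0,\xi]$ is
$i\phi^*(\theta)\in[1/2,1]$. For small $\theta$, part 1 then forces
$r_1<|\xi|<r_2$, and
\[
\frac{\phi(\theta)}{\phi^*(\theta)}\ge i\phi(\theta)=\Theta_i(\xi)
\ge\frac12\min\{\Theta(\xi'):r_1\le|\xi'|\le r_2\}>0 .
\]
This proves the claim. If now $|B_j^\top\theta|\ge K$, the segment
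$[0,B_j^\top\theta]$ meets the sphere of radius $K$, so that
$j\phi(\theta)\ge\beta\min_{|\xi|=K}\Theta_j(\xi)$. Conclude by part 1 and
(\ref{eq-Theta}).
\end{proof}

\section{Functionals of the occupation times}\label{sec-fun}

Let $F:[0,\infty)\to[0,\infty)$ be concave and non-decreasing, with $F(0)=0$. It
may jump at $0$. Such a function is subadditive, and $F(y)/y$ is non-increasing.
Set
\[
H_n=\sum_{x\in\Z^d}F(l(n,x)),\qquad\text{so that}\qquad
0\le H_n-H_{n-1}\le F(1).
\]

\begin{defin}[Scaling assumption]
The function $F$ satisfies (S) if there is a non-decreasing sequence of positive
integers $a_n$ such that, with $N_n=|\det B_{a_n}|$ and $t_n=n/N_n$,
\[
F_n(y):=\frac{a_n}{t_n}F(t_ny)\longrightarrow\tF(y)
\]
uniformly on compact subsets of $(0,\infty)$, where the limit is not identically
zero.
\end{defin}

We put $\tF(0)=0$. Then $\tF$ is concave, non-decreasing, and positive and
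continuous on $(0,\infty)$. Define
\begin{equation}\label{eq-k}
\begin{aligned}
J(z)&=\cE(z)+\int_{\R^d}\tF(z^2)\,dx,\\
k(\eta,\tF)&=\inf\{J(z):z\in C_c(\R^d),\ z\ge0,\ \|z\|=1\}.
\end{aligned}
\end{equation}
By Lemma \ref{lem-const}, this number lies in $(0,\infty)$, and smooth $z$ give
the same infimum. So does the intermediate class of those $z$ for which $z^2$ is
smooth. Thus $k(\eta,\tF)$ is the constant of \cite[Lemma 5.5]{SZ}.

Fix $x_*$ with $\mu(x_*)>0$. Let $x_n=0$ for even $n$ and $x_n=x_*$ for odd $n$.

\begin{theo}\label{th-main}
Let $\mu$ be a symmetric probability measure on $\Z^d$, and assume \emph{(C)} and
\emph{(S)}. Let $q$ be the index of the subgroup generated by the support of
$\mu$, and let $k=k(\eta,q^{-1}\tF(q\,\cdot))\in(0,\infty)$. Then
\begin{equation}\label{eq-main}
\lim_{n\to\infty}\frac{a_n}n\log\E\big(e^{-H_n}\big)=
\lim_{n\to\infty}\frac{a_n}n\log\E\big(e^{-H_n}\one_{\{X_n=x_n\}}\big)=-k .
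\end{equation}
Consequently, for all large enough $R$,
\begin{equation}\label{eq-ball}
\lim_{n\to\infty}\frac{a_n}n\log
\E\big(e^{-H_n}\one_{\{|B_{a_n}^{-1}X_n|<R\}}\big)=-k .
\end{equation}
\end{theo}

\begin{rem}
The first limit in (\ref{eq-main}) and the limit (\ref{eq-ball}) give the two
assertions of \cite[Theorem 3.9]{SZ}. There the $B_j$ have integer entries, and
(\ref{eq-ball}) is only bounded below, by $-(1+\epsilon)k$. The local limit
theorem used there presupposes $q=1$, in which case $k=k(\eta,\tF)$.

Fullness of $\eta$ is a standing convention in \cite{SZ} and cannot be dropped.
For simple random walk on $\Z$, take $B_j=j$, $F=\one_{(0,\infty)}$ and
$a_n=\lceil\sqrt n\,\rceil$. Then $\eta=\delta_0$, and the first limit in
(\ref{eq-main}) is $0$.
\end{rem}

\begin{exa}
Theorem \ref{th-power} is the case $B_j=j^E$, $F(y)=\tF(y)=\beta y^\gamma$ and
$a_n=\lceil n^{(1-\gamma)/(1+\tau(1-\gamma))}\rceil$.
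\end{exa}

\begin{exa}[Wreath products]
Let $\nu$ be a symmetric probability measure on a countable group $\Gamma$, and
suppose that $F(j)=-\log\nu^{(2j)}(e)$ for integers $j$. The switch--walk--switch
measure $Q=\nu*\mu*\nu$ on $\Gamma\wr\Z^d$ satisfies
$Q^{(2n)}(e)=\E(e^{-H_{2n-1}}\one_{\{X_{2n}=0\}})$; see \cite{PS}. Under (C) and
(S), the second limit in (\ref{eq-main}) gives at once the result
$\log Q^{(2n)}(e)\sim-2kn/a_{2n}$ of \cite{SZ}.
\end{exa}

\section{Donsker and Varadhan type inequalities}\label{sec-fixed}

The two propositions of this section hold for every symmetric $\mu$ and use
neither (C) nor (S). Let $P$ be the operator of convolution by $\mu$.

\subsection{An exponential moment for the energy}

For $m>0$, the resolvent
\[
G=\big(I+m(I-P)\big)^{-1}=\sum_{i\ge0}\frac{m^i}{(1+m)^{i+1}}P^i
\]
is a symmetric, translation invariant Markov kernel. Set $\rho_m=G(0,0)$ and
\[
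\cD_m(v)=\frac1{2m}\sum_{x,y}G(x,y)\big(v(x)-v(y)\big)^2 .
\]
For finitely supported $v$ we have $\cD_m(v)=m^{-1}\langle v,(I-G)v\rangle$.
Hence, for such $v$,
\begin{equation}\label{eq-Dm}
\cD_m(v)=\int_{\mathbb T}\frac{\phi}{1+m\phi}\,|\hat v|^2\frac{d\theta}{(2\pi)^d},
\qquad\text{and}\qquad
\rho_m=\int_{\mathbb T}\frac1{1+m\phi}\,\frac{d\theta}{(2\pi)^d}.
\end{equation}

\begin{pro}\label{pro-key}
For all $m,c>0$ and $n\ge1$,
\[
\E\exp\cD_m\Big(\sqrt{c+l(n-1,\cdot)}\Big)\le\exp\frac{n\rho_m}{2c}.
\]
\end{pro}

\begin{proof}
Let $v_{-1}=\sqrt c$, $v_j=\sqrt{c+l(j,\cdot)}$ for $j\ge0$, and $h_j=Gv_j$. Then
$h_j\ge\sqrt c$, and $h_j$ is determined by $X_0,\dots,X_j$. Fix $j\ge0$ and write
$x=X_j$. The functions $v_{j-1}$ and $v_j$ differ only at $x$, where
\[
\sigma:=v_j(x)-v_{j-1}(x)=\frac1{v_j(x)+v_{j-1}(x)}
\in\Big[\frac1{2v_j(x)},\frac1{2\sqrt c}\Big].
\]
Since $v_j(x)^2-v_{j-1}(x)^2=1$, the lower bound on $\sigma$ gives
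\begin{align*}
\cD_m(v_j)-\cD_m(v_{j-1})&=\frac1m\sum_{y\ne x}G(x,y)\big(1-2\sigma v_j(y)\big)\\
&\le\frac1m\sum_yG(x,y)\Big(1-\frac{v_j(y)}{v_j(x)}\Big)
=\frac1m\Big(1-\frac{h_j(x)}{v_j(x)}\Big).
\end{align*}
Put $r=1-Ph_j(x)/h_j(x)$. The resolvent equation $v_j=h_j+m(h_j-Ph_j)$ shows that
$v_j(x)/h_j(x)=1+mr$. In particular $1+mr>0$, and therefore
\[
\cD_m(v_j)-\cD_m(v_{j-1})\le\frac r{1+mr}\le r\le-\log(1-r)
=\log\frac{h_j(x)}{Ph_j(x)} .
\]
The upper bound on $\sigma$ and $h_{j-1}\ge\sqrt c$ give
\[
h_j(x)=h_{j-1}(x)+\rho_m\sigma\le e^{\rho_m/(2c)}h_{j-1}(x).
\]
Combine the last two displays and sum over $0\le j\le n-1$. As
$\cD_m(v_{-1})=0$, we obtain
\[
e^{\cD_m(v_{n-1})-n\rho_m/(2c)}\le\prod_{j=0}^{n-1}\frac{h_{j-1}(X_j)}{Ph_j(X_j)}
=\frac{\sqrt c}{Ph_{n-1}(X_{n-1})}
\prod_{j=1}^{n-1}\frac{h_{j-1}(X_j)}{Ph_{j-1}(X_{j-1})}.
\]
On the right, the fraction in front is at most $1$. The $j$-th factor of the
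product has conditional mean $1$ given $X_0,\dots,X_{j-1}$, so the product has
mean $1$.
\end{proof}

\subsection{A lower bound from closed paths}

\begin{pro}\label{pro-trace}
Let $u\ge0$ be a finitely supported function on $\Z^d$ with
$\langle u,Pu\rangle>0$. Set
\[
\lambda=\frac{\langle u,Pu\rangle}{\langle u,u\rangle},\qquad
f=\frac{u\,Pu}{\langle u,Pu\rangle},\qquad S=\{f>0\}.
\]
Then, for $n\ge2$,
\[
\E\big(e^{-H_n}\one_{\{X_n=x_n\}}\big)\ge
\frac{\mu(x_*)e^{-2F(1)}}{|S|}\,\lambda^n\exp\Big(-\sum_{x\in S}F(nf(x))\Big).
\]
\end{pro}

\begin{proof}
Let $p\in\{n-1,n\}$ be even. The left-hand side is at least
$\mu(x_*)e^{-2F(1)}Z$, where $Z=\E(e^{-H_{p-1}}\one_{\{X_p=0\}})$. For $x\in S$,
let $V(x)\ge0$ be the slope of a supporting line of $F$ at $nf(x)$. For every
$l\ge0$ supported in $S$,
\[
\sum_xF(l(x))\le\Sigma+\langle V,l\rangle-p\langle V,f\rangle,
\qquad\text{where }\Sigma=\sum_{x\in S}F(nf(x)).
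\]
Consider the symmetric matrix $P_V(x,y)=e^{-V(x)/2}\mu(y-x)e^{-V(y)/2}$ indexed by
$S$. Summing over the closed paths of length $p$ in $S$ and using translation
invariance, we get
\[
|S|\,Z\ge e^{-\Sigma+p\langle V,f\rangle}\tr(P_V^p).
\]
The probability measure $u(x)\mu(y-x)u(y)/\langle u,Pu\rangle$ has both marginals
equal to $f$. By Jensen's inequality,
\[
\sum_{x,y\in S}u(x)P_V(x,y)u(y)\ge\langle u,Pu\rangle e^{-\langle V,f\rangle}.
\]
So $P_V$ has an eigenvalue at least $\lambda e^{-\langle V,f\rangle}$. Since $p$ is
even and $\lambda\le1$, it follows that
$\tr(P_V^p)\ge\lambda^ne^{-p\langle V,f\rangle}$.
\end{proof}

\section{Asymptotics}\label{sec-asy}

In the first two subsections we assume (C) and (S), that $q=1$, and that
$a_n\to\infty$. We write $a,B,N,t$ for $a_n,B_{a_n},N_n,t_n$, and
$k=k(\eta,\tF)$. By Lemma \ref{lem-symbol}(2), the cells $B^{-1}(x+[0,1)^d)$,
$x\in\Z^d$, have diameter tending to $0$, and their volume $1/N$ tends to $0$.
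From $aF(t)/t\to\tF(1)$ we get $F(t)/t\to0$. Hence $t\ge1$ and
$F(t)\ge F(1)>0$ for large $n$, so that
\begin{equation}\label{eq-at}
\frac{aN}{n}=\frac at=O(1).
\end{equation}

\subsection{The lower bound}

\begin{pro}\label{pro-lower}
$\displaystyle\liminf_{n\to\infty}\frac an\log
\E\big(e^{-H_n}\one_{\{X_n=x_n\}}\big)\ge-k$.
\end{pro}

\begin{proof}
Fix $z\in C_c^\infty(\R^d)$ with $z\ge0$ and $\|z\|=1$, and fix $\epsilon>0$. We
apply Proposition \ref{pro-trace} to $u(x)=z(y_n+B^{-1}x)$. By averaging over a
cell, we can choose the shift $y_n$ so that
\begin{equation}\label{eq-shift}
\frac1N\sum_{x:\,u(x)>0}\tF(u(x)^2+\epsilon)\le\int_{\{z>0\}}\tF(z^2+\epsilon).
\end{equation}
Let $Lz$ be the bounded continuous function with Fourier transform
$\Theta\hat z$. By Fourier inversion, Lemma \ref{lem-symbol}(1) and dominated
convergence, we have, uniformly in $x$,
\begin{align*}
a(u-Pu)(x)&=\int e^{-i\xi\cdot(y_n+B^{-1}x)}\Theta_a(\xi)\hat z(\xi)
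\frac{d\xi}{(2\pi)^d}\\
&=Lz(y_n+B^{-1}x)+o(1).
\end{align*}
The support of $u$ has $O(N)$ points. Convergence of Riemann sums gives
$\langle u,u\rangle/N\to1$ and
$a\langle u,u-Pu\rangle/N\to\int z\,Lz=\cE(z)$. Hence
$a\log\lambda\to-\cE(z)$, and $Nf=u^2+o(1)$ uniformly. For large $n$, (S) and
(\ref{eq-shift}) now give
\[
\frac an\sum_{x\in S}F(nf(x))=\frac1N\sum_{x\in S}F_n(Nf(x))
\le\int_{\{z>0\}}\tF(z^2+\epsilon)+o(1).
\]
By (\ref{eq-at}), the prefactor in Proposition \ref{pro-trace} contributes
$O((\log N)/N)=o(1)$. So the lower limit is at least
$-\cE(z)-\int_{\{z>0\}}\tF(z^2+\epsilon)$, which tends to $-J(z)$ as
$\epsilon\to0$. Take the infimum of $J$ over smooth $z$, using Lemma
\ref{lem-const}(1).
\end{proof}

\subsection{The upper bound}

\begin{pro}\label{pro-upper}
$\displaystyle\limsup_{n\to\infty}\frac an\log\E\big(e^{-H_n}\big)\le-k$.
\end{pro}

\begin{proof}
Take $m=\sqrt a$, $\delta=\rho_m^{1/4}$ and $c=\delta^2t$. By (\ref{eq-Dm}) and
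dominated convergence, $\delta\to0$. By (\ref{eq-at}),
$a\rho_m/c=\delta^2a/t\to0$. Since $H_n\ge H_{n-1}$, Proposition \ref{pro-key}
gives
\[
\frac an\log\E\big(e^{-H_n}\big)\le o(1)-
\inf_l\frac an\Big(\cD_m\big(\sqrt{c+l}\big)+\sum_xF(l(x))\Big),
\]
where $l$ ranges over the non-negative integer valued functions of sum $n$. We
must show that the infimum is at least $k-o(1)$. All the estimates below are
uniform in $l$.

Define $v=\sqrt{\delta^2+l/t}-\delta$ on $\Z^d$, and the step functions
\[
u(y)=\sqrt{l(\lfloor By\rfloor)/t},\qquad g(y)=v(\lfloor By\rfloor),
\qquad y\in\R^d .
\]
Then $v$ is finitely supported, $\|u\|=1$ and $(u-\delta)_+\le g\le u$. The
quantity to be bounded below is
\[
D+\int F_n(u^2),\qquad\text{where } D=\frac aN\cD_m(v),
\]
and we may assume that $D\le k$.

Fix $\kappa\in(0,k)$ and $\epsilon>0$. By Lemma \ref{lem-const}(2,3), we can fix
$s>0$ so small that $\tF(16s^2)>16\kappa s^2$ and that (\ref{eq-trunc}) holds.
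Finally, fix $\zeta>0$.

\smallskip\noindent\emph{Step 1: removing the high frequencies.}
Let $K$ be given by Lemma \ref{lem-symbol}(3) for $T=4k/\zeta^2$. Define $w$ by
$\hat w=\hat g\,\one_{\{|\xi|\le K\}}$. This function is real and continuous, and
it vanishes at infinity. Moreover $\|w\|\le1$, and $|w|$ is bounded by a constant
$M$ that depends only on $K$ and $d$. We claim that, for large $n$,
\begin{equation}\label{eq-w}
\cE(w)\le D+o(1),\qquad\|g-w\|\le\zeta .
\end{equation}
Let $\omega(d\theta)=(2\pi)^{-d}N^{-1}|\hat v(\theta)|^2d\theta$ on $\mathbb T$.
This measure has mass $\|g\|^2\le1$, and (\ref{eq-Dm}) reads
\[
D=\int\psi\,d\omega,\qquad\psi=\frac{a\phi}{1+a\phi/\sqrt a}.
\]
The set $U=\{\theta:|B^\top\theta|\le K\}$ shrinks to $\{0\}$, and
$\psi(\theta)=\Theta(B^\top\theta)+o(1)$ uniformly on $U$, by Lemma
\ref{lem-symbol}(1,2). On $\mathbb T\setminus U$ we have $a\phi\ge T$, so
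$\psi\ge T/2$ for large $n$. Thus
$\omega(\mathbb T\setminus U)\le2k/T=\zeta^2/2$. Next,
$\hat g(B^\top\theta)=N^{-1}\chi(\theta)\hat v(\theta)$, where $\chi$ is the
Fourier transform of $\one_{[0,1)^d}$. Since $|\chi|\le1$ and $\chi\to1$ uniformly
on $U$, Plancherel's formula gives
\begin{gather*}
\cE(w)=\int_U\Theta(B^\top\theta)|\chi|^2d\omega\le D+o(1),\\
\|g-w\|^2=\omega(\mathbb T)-\int_U|\chi|^2d\omega\le\zeta^2/2+o(1).
\end{gather*}
This proves (\ref{eq-w}).

\smallskip\noindent\emph{Step 2: the set $A=\{w>s\}$.}
This set has measure at most $s^{-2}$. Hence
$\|(u-w)\one_A\|\le\delta/s+\zeta\le2\zeta$ for large $n$, and
$\int_A|u^2-w^2|\le4\zeta$. Let $C_s=\sup_nF_n(s^2)/s^2<\infty$. Since $F_n(y)$ is
non-decreasing and $F_n(y)/y$ is non-increasing,
\[
F_n(u^2)\ge F_n(w^2)-C_s|u^2-w^2|\quad\text{on }A .
\]
Also $F_n(w^2)=\tF(w^2)+o(1)$ uniformly on $A$, because $s<w\le M$ there.
Therefore
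\begin{equation}\label{eq-onA}
\int_A\big(F_n(u^2)-\kappa u^2\big)\ge
\int_A\big(\tF(w^2)-\kappa w^2\big)-4(C_s+\kappa)\zeta-o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: the complement of $A$.}
For large $n$ we have $F_n(16s^2)\ge16\kappa s^2$ and $\delta\le s$. At points
where $u\le4s$, concavity gives $F_n(u^2)\ge\kappa u^2$. At points of $A^c$ where
$u>4s$, we have $g-w\ge u-2s\ge u/2$. So, by (\ref{eq-w}),
\begin{equation}\label{eq-offA}
\int_{A^c}\big(F_n(u^2)-\kappa u^2\big)\ge-4\kappa\|g-w\|^2\ge-4\kappa\zeta^2 .
\end{equation}

Add (\ref{eq-onA}), (\ref{eq-offA}) and $D\ge\cE(w)-o(1)$. Using $\|u\|=1$ and
(\ref{eq-trunc}), we find
\[
D+\int F_n(u^2)\ge\kappa-\epsilon-4(C_s+\kappa)\zeta-4\kappa\zeta^2-o(1).
\]
Let $n\to\infty$, then $\zeta\to0$, and finally $\epsilon\to0$ and $\kappa\to k$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}

Suppose first that $q=1$. If $a_n\to\infty$, Propositions \ref{pro-lower} and
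\ref{pro-upper} give (\ref{eq-main}).

Otherwise $a_n$ is eventually equal to some $a$. With
$b_0=\lim_{y\to\infty}F(y)/y$, we then have $\tF(y)=ab_0y$, and $k=ab_0$ by
(\ref{eq-k}) and Lemma \ref{lem-const}(2). The upper bound follows from
$H_n\ge b_0n$. For a fixed $u$, Proposition \ref{pro-trace} gives
\[
\liminf_{n\to\infty}\frac1n\log\E\big(e^{-H_n}\one_{\{X_n=x_n\}}\big)
\ge\log\lambda-b_0,
\]
and $\lambda$ is as close to $1$ as we wish when $u$ is the indicator of a large
cube. So (\ref{eq-main}) holds in this case too.

For general $q$, write the subgroup generated by the support of $\mu$ as
$\Lambda\Z^d$, where $|\det\Lambda|=q$. The walk $\Lambda^{-1}X_j$ has generating
support and the same $H_n$. It satisfies (C) with the matrices $\Lambda^{-1}B_j$
and the same $\eta$. This replaces $t_n$ by $qt_n$, so (S) holds with the same
$a_n$ and the limit $q^{-1}\tF(q\,\cdot)$. Thus (\ref{eq-main}) follows from the
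case $q=1$.

Lemma \ref{lem-symbol}(2), applied to this walk, also shows that
$B_j^{-1}x_*\to0$. For $R>\sup_j|B_j^{-1}x_*|$, the expectation in
(\ref{eq-ball}) lies between the two expectations in (\ref{eq-main}). \qed

\section{Appendix: the constant $k(\eta,\tF)$}

Let $k=k(\eta,\tF)$ be as in (\ref{eq-k}), and let
$b=\lim_{y\downarrow0}\tF(y)/y\in(0,\infty]$. Recall from Lemma
\ref{lem-symbol}(1) that $\Theta(\xi)\le C(1+|\xi|^2)$.

\begin{lem}\label{lem-const}
\begin{enumerate}
\item We have $J(z)\ge k\|z\|^2$ for all non-negative $z\in C_c(\R^d)$ with
$\|z\|\le1$. The infimum in \emph{(\ref{eq-k})} can be restricted to smooth $z$.
\item We have $0<k<\infty$ and $k\le b$.
\item Let $0<\kappa<k$ and $\epsilon>0$. For all small enough $s>0$, every real
continuous $w$ vanishing at infinity, with $\|w\|\le1$, satisfies
\begin{equation}\label{eq-trunc}
\cE(w)+\int_{\{w>s\}}\big(\tF(w^2)-\kappa w^2\big)\ge-\epsilon .
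\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1. By concavity, $J(z/\|z\|)\le J(z)/\|z\|^2$ when $0<\|z\|\le1$. This gives the
first assertion. For the second, let $z$ be as in (\ref{eq-k}). Convolve
$(z-s)_+$ with a smooth probability density supported in a small enough ball. By
uniform continuity, the result $z_s$ satisfies $(z-2s)_+\le z_s\le z$. Also
$\cE(z_s)\le\cE(z)$. Hence $J(z_s/\|z_s\|)\le J(z)/\|z_s\|^2$, and $\|z_s\|\to1$
as $s\to0$.

2. A smooth $z$ has $J(z)<\infty$. Its dilates $z_R=R^{-d/2}z(\cdot/R)$ satisfy
$\int\tF(z_R^2)\le b$, and $\cE(z_R)\to0$ as $R\to\infty$ by dominated
convergence. So $k\le b$.

To see that $k>0$, choose $K$ such that $\Theta\ge16(k+1)$ on $\{|\xi|>K\}$. Let
$z$ be as in (\ref{eq-k}) with $J(z)\le k+1$, and let
$\hat w=\hat z\,\one_{\{|\xi|\le K\}}$. Then $\|z-w\|\le1/4$ and $|w|\le M$, where
$M$ depends only on $K$ and $d$. On $\{z>2M\}$ we have $z\le2|z-w|$, so
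$\int_{\{z\le2M\}}z^2\ge3/4$. By concavity,
$J(z)\ge\frac34\tF(4M^2)/(4M^2)>0$.

3. Put $\alpha=\epsilon/(3\kappa)$. There is $r>0$ such that
\begin{equation}\label{eq-r}
\tF(y')+\kappa(y-y')\le(1+\alpha)\tF(y)\qquad\text{for }0<y'\le y\le r^2 .
\end{equation}
Indeed, if $\tF(0+)>0$, it suffices that $\kappa r^2\le\alpha\tF(0+)$. If
$\tF(0+)=0$, the slope of $\tF$ tends to $b>\kappa$ at $0$.

Let $s\le\alpha r$, $A=\{w>s\}$ and $z=(w-s)_+\in C_c(\R^d)$. We may assume that
$\int_A\tF(w^2)\le\kappa$, since otherwise (\ref{eq-trunc}) is obvious. On $A$,
\[
\tF(z^2)-\kappa z^2\le\tF(w^2)-\kappa w^2+\alpha\tF(w^2)+2\kappa\alpha w^2 .
\]
Where $w\le r$, this follows from (\ref{eq-r}). Where $w>r$, it follows from
$\tF(z^2)\le\tF(w^2)$ and $w^2-z^2\le2sw\le2\alpha w^2$. Integrate over $A$, and
use part 1 and $\cE(z)\le\cE(w)$:
\[
0\le J(z)-\kappa\|z\|^2\le\cE(w)+\int_A\big(\tF(w^2)-\kappa w^2\big)
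+3\kappa\alpha .\qedhere
\]
\end{proof}

\end{document}
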